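\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\process}[1]{\{#1_t\}_{t\ge0}}
\numberwithin{equation}{section}

\begin{document}

\title[Sub-geometric ergodicity of diffusion processes]{A Short Proof of
Sub-Geometric Ergodicity of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J25, 60J60, 60J05}
\keywords{diffusion process, Lyapunov function, sub-geometric ergodicity,
total variation distance}

\begin{abstract}
In this article, we give a short and self-contained proof of the integral test
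of Lazi\'c and Sandri\'c for sub-geometric ergodicity of a diffusion process in
the total variation distance. The hypotheses and the rate are unchanged. The
invariant measure and the rate both come from one summation by parts, which
takes the place of hitting time estimates, renewal theory, coupling and
interpolation. No theorem from the ergodic theory of Markov processes is used.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a diffusion process is to read off from its coefficients
how fast it approaches equilibrium. We consider this problem for the equation
\begin{equation}\label{sde}
\D X^x_t\,=\,b(X^x_t)\,\D t+\sigma(X^x_t)\,\D B_t\,,\qquad X^x_0=x\in\R^d\,,
\end{equation}
driven by a standard Brownian motion $\process{B}$ in $\R^{d'}$. Following
Lazi\'c and Sandri\'c \cite{LS}, we impose three conditions on the Borel
functions $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$:
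\begin{description}
\item[(C1)] $b$ and $\sigma$ are locally bounded;
\item[(C2)] for each $R>0$, with some constant $\Gamma_R>0$,
$$2\langle x-y,b(x)-b(y)\rangle+\|\sigma(x)-\sigma(y)\|_{\rm HS}^2
\,\le\,\Gamma_R|x-y|^2\,,\qquad |x|,|y|<R\,;$$
\item[(C3)] with some constant $\Gamma>0$,
$$2\langle x,b(x)\rangle+\|\sigma(x)\|_{\rm HS}^2\,\le\,\Gamma(1+|x|^2)\,,
\qquad x\in\R^d\,.$$
\end{description}
The norm $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

\subsection{Structural properties of the model}
The setting is that of \cite[Section 1.1]{LS}. Thus $\process{X}$ is the
non-explosive Markov process with continuous paths defined by \eqref{sde}. We
write $p(t,x,\D y)$ for its transition kernel and $\process{P}$ for its
semigroup.

Conditions \textbf{(C2)} and \textbf{(C3)} will enter only through the
$C_b$-Feller property, $P_t(C_b(\R^d))\subseteq C_b(\R^d)$. Let us recall why it
holds. By \textbf{(C2)}, the process $\E^{-\Gamma_Rt}|X_t^x-X_t^y|^2$, stopped
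when either solution reaches modulus $R$, is a supermartingale. By
\textbf{(C3)}, so is $\E^{-\Gamma t}(1+|X_t^y|^2)$. Hence stopping before a given
time is unlikely for large $R$, locally uniformly in the starting points, and
$X_t^y\to X_t^x$ in probability as $y\to x$.

\subsection{Notation and preliminaries}
For a finite signed measure $\mu$ with Jordan decomposition $\mu^+-\mu^-$, put
$|\mu|:=\mu^++\mu^-$, $\mu(f):=\int f\,\D\mu$ and $\|\mu\|:=|\mu|(1)$. If
$\mu(1)=0$, then $\|\mu\|_{\rm TV}:=\sup_E|\mu(E)|=\|\mu\|/2$. Every Markov
kernel $P$ satisfies $|\mu P|\le|\mu|P$, and so $\|\mu P\|\le\|\mu\|$.

As in \cite{LS}, we say that $\process{X}$ is
\begin{enumerate}
\item[(i)] \emph{open-set irreducible} if there is a $\sigma$-finite measure
$\psi$, whose support has non-empty interior, such that
$\int_0^\infty p(t,x,E)\,\D t>0$ for all $x$ whenever $\psi(E)>0$;
\item[(ii)] \emph{aperiodic} if there are $h>0$ and a non-zero $\sigma$-finite
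measure $\lambda$ such that $\sum_{n\ge0}p(nh,x,E)>0$ for all $x$ whenever
$\lambda(E)>0$.
\end{enumerate}

Besides It\^o's formula and Baire's theorem, we use two textbook facts.
\begin{description}
\item[(F1)] Let $\process{Y}$ be a real continuous semimartingale. It\^o's
formula holds for $f(Y_t)$ whenever $f\in C^1(\R)$ and $f'$ is locally absolutely
continuous, with any Borel version of $f''$. Moreover,
$\int_0^\infty\mathbf 1_E(Y_t)\,\D\langle Y\rangle_t=0$ a.s.\ for each Borel set
$E$ of Lebesgue measure zero. (These follow from the It\^o--Tanaka and occupation
times formulas \cite[Chapter VI, \S1]{RY}.)
\item[(F2)] Let $P$ be a Markov kernel and $\lambda$ a probability measure on
$\R^d$. The $\lambda$-density of the absolutely continuous part of $P(x,\D y)$
can be chosen jointly Borel in $(x,y)$ (see \cite[Chapter 1, \S5]{Rev}).
\end{description}

\subsection{Main result}
Given $x_0\in\R^d$ and $r_0\ge0$, let $c(x):=\sigma(x)\sigma(x)^T$ and
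\begin{gather*}
A(x):=\tfrac12{\rm Tr}\,c(x)\,,\qquad B(x):=\langle x-x_0,b(x)\rangle\,,\qquad
C(x):=\frac{\langle x-x_0,c(x)(x-x_0)\rangle}{|x-x_0|^2}\,,\\
\gamma(u):=\inf_{|x-x_0|=u}C(x)\,,\qquad
\iota(u):=\sup_{|x-x_0|=u}\frac{2A(x)-C(x)+2B(x)}{C(x)}\,,\\
I(u):=\int_{r_0}^u\frac{\iota(s)}{s}\,\D s\,,\qquad
S(u):=1+\int_{r_0}^u\E^{-I(s)}\,\D s\,,\qquad u\ge r_0\,.
\end{gather*}
We prove the following result, which is \cite[Theorem 1.1]{LS}. As there,
condition \eqref{test} presupposes that the integral defining $I$ converges.

\begin{theorem}\label{main}
Suppose that \textbf{(C1)}--\textbf{(C3)} hold and that $\process{X}$ is open-set
irreducible and aperiodic. Let $\varphi:[1,\infty)\to(0,\infty)$ be
non-decreasing, differentiable and concave, with $\varphi'(t)\to0$ as
$t\to\infty$. Suppose that, for some $x_0\in\R^d$ and $r_0\ge0$, the matrix
$c(x)$ is positive definite whenever $|x-x_0|\ge r_0$, and
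\begin{equation}\label{test}
\Lambda\,:=\,\int_{r_0}^\infty\varphi(S(u))\,\frac{\E^{I(u)}}{\gamma(u)}\,\D u
\,<\,\infty\,.
\end{equation}
Then $\process{X}$ has exactly one invariant probability measure $\pi$, and
$$\lim_{t\to\infty}r(t)\,\|\delta_xP_t-\pi\|_{\rm TV}\,=\,0\,,\qquad x\in\R^d\,,$$
where $r:=\varphi\circ\Phi^{-1}$ and $\Phi(t):=\int_1^t\D s/\varphi(s)$.
\end{theorem}

Since $\varphi$ is $C^1$ and grows at most linearly, $\Phi$ is a $C^2$
diffeomorphism of $[1,\infty)$ onto $[0,\infty)$. We have $(\Phi^{-1})'=r$ and
$(\ln r)'=\varphi'\circ\Phi^{-1}$. Therefore, with $\kappa:=\varphi'(1)$ and
$s,t\ge0$,
\begin{equation}\label{rate}
\ln r\ \text{is concave}\,,\qquad r(t)\le r(t+s)\le\E^{\kappa s}r(t)\,,\qquad
\lim_{t\to\infty}\frac{r(t+1)}{r(t)}=1\,.
\end{equation}

The idea of the proof is to estimate the series $\sum_n r(n)m_n$, where
$m_n=\|\mu P_n\|$ and $\mu(1)=0$, rather than its individual terms. A
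minorization bounds $m_n$ by a multiple of the decrement $m_n-m_{n+N}$, plus a
term accounting for the mass far from $x_0$. A Lyapunov inequality shows that the
latter terms contribute at most half of the series, up to a constant. Summation
by parts shows that the decrements contribute at most a quarter, up to a
constant, because $r(n)-r(n-N)=o(r(n))$. So the series converges. For
$\mu=\delta_x-\delta_xP_1$ this produces $\pi$, and
$r(n)\|\delta_xP_n-\pi\|$ is bounded by the tail of the series.

\subsection{Literature review}
Radial integral tests for recurrence go back to Khasminskii \cite{Kh} and
Bhattacharya \cite{Bh}. In \cite{LS}, a Lyapunov function is built from
\eqref{test}, and Theorem \ref{main} is then deduced from Tweedie's results on
petite sets \cite{Tw} and the theorem of Douc, Fort and Guillin \cite{DFG}. Most
of the work lies in that theorem. It passes through modulated moments of delayed
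hitting times, their transfer to a skeleton chain \cite{FR}, and the
discrete-time theory of \cite{TT}, which rests on splitting and renewal
estimates. Bernou \cite{Be} gives another route to the criterion of \cite{FR}.

Two simpler approaches to sub-geometric rates are known. Hairer
\cite[Theorem 4.1]{Ha} couples two copies of the process and estimates a moment
of the coupling time. He assumes a Lyapunov function with precompact sub-level
sets, whereas the one in \cite{LS} may be bounded (compare \cite{Sa}). Ca\~nizo
and Mischler \cite{CM}, building on \cite{HM}, work with signed measures. They
prove a contraction estimate in a modified norm over a variable number of steps,
and extract rates from it by interpolation. Both approaches take a local mixing
condition as a hypothesis.

The work closest to ours is \cite{CM}. Inequality \eqref{cancel} below is
essentially in their Section 3, and they too obtain equilibria as limits of
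Cauchy sequences. Sequences of drift conditions like \eqref{drift} are due to
\cite{TT}, and the function $\Phi^{-1}(t+\Phi(\V))$ to \cite{DFMS,DFG}. Our $\V$
is the function of \cite{LS} with a square root inserted, as in Dini's theorem on
the remainders of a convergent series. Lemma \ref{small} is known in substance
(see \cite{Or}, \cite[Chapters 5 and 6]{MT}, \cite{MT2} and \cite{Tw}), as is the
use of densities and of Baire's theorem for such statements. We include a direct
proof so that nothing is left to that theory. The contribution of this article is
the summation argument of Proposition \ref{sum}, together with the observation
that the square root makes it applicable under \eqref{test}. The results of
\cite{LS} on Wasserstein distances are independent of Theorem \ref{main} and are
not discussed here.

\subsection{Organization of the article}
Subsection \ref{chains} contains the summation argument, for an arbitrary Markov
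kernel. In Subsection \ref{diffusions} we verify its two hypotheses for
$\process{X}$ and prove Theorem \ref{main}.

\section{Ergodicity with respect to the total variation distance}

\subsection{Ergodicity of Markov chains}\label{chains}
We begin with the estimate on which the proof rests.

\begin{proposition}\label{sum}
Let $P$ be a Markov kernel, and let $r(n)>0$, $n\ge0$, satisfy $r(n+1)/r(n)\to1$.
Suppose that there are measurable functions $G,F_0,F_1,\dots$ with values in
$[0,\infty)$, numbers $N\in\N$ and $\varepsilon>0$, and a probability measure
$\nu$, such that for all $n\ge0$ and all $x$,
\begin{align}
PF_{n+1}(x)+r(n)G(x)&\,\le\,F_n(x)+r(n)\,,\label{drift}\\
P^N(x,\cdot)&\,\ge\,\varepsilon\bigl(1-G(x)/4\bigr)\,\nu\,.\label{minor}
\end{align}
Then $\sum_{n\ge0}r(n)\|\mu P^n\|<\infty$ for every finite signed measure $\mu$
with $\mu(1)=0$ and $|\mu|(F_0)<\infty$.
\end{proposition}

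\begin{proof}
Put $\mu_n:=\mu P^n$, $m_n:=\|\mu_n\|$, $w_n:=|\mu_n|(G)$ and
$\Sigma_k:=\sum_{n=0}^kr(n)m_n$. Since $|\mu_{n+1}|\le|\mu_n|P$, integrating
\eqref{drift} against $|\mu_n|$ gives
$$|\mu_{n+1}|(F_{n+1})+r(n)w_n\,\le\,|\mu_n|(F_n)+r(n)m_n\,.$$
By induction all these terms are finite, and telescoping yields
\begin{equation}\label{far}
\sum_{n=0}^kr(n)w_n\,\le\,|\mu|(F_0)+\Sigma_k\,.
\end{equation}

Each of $\mu_n^+$ and $\mu_n^-$ has mass $m_n/2$. Let
$\theta:=\varepsilon(m_n/2-w_n/4)$, which may have either sign. By \eqref{minor},
the two measures $\mu_n^\pm P^N-\theta\nu$ are non-negative. Each has mass
$m_n/2-\theta$, and their difference is $\mu_{n+N}$. Hence
$m_{n+N}\le m_n-2\theta$, that is,
\begin{equation}\label{cancel}
m_n\,\le\,\frac{w_n}{2}+\frac{m_n-m_{n+N}}{\varepsilon}\,.
\end{equation}

Set $r(n):=0$ for $n<0$. Choose $n_0$ with $r(n)-r(n-N)\le\varepsilon r(n)/4$
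for $n\ge n_0$, and let $\Delta:=\sum_{n<n_0}r(n)$. Shifting the index and using
$0\le m_n\le m_0$, we get
\begin{equation}\label{parts}
\sum_{n=0}^kr(n)(m_n-m_{n+N})\,\le\,\sum_{n=0}^k\bigl(r(n)-r(n-N)\bigr)m_n
\,\le\,\frac{\varepsilon}{4}\,\Sigma_k+\Delta m_0\,.
\end{equation}
Now multiply \eqref{cancel} by $r(n)$ and sum over $n\le k$. By \eqref{far} and
\eqref{parts},
$$\Sigma_k\,\le\,\tfrac12|\mu|(F_0)+\tfrac12\Sigma_k+\tfrac14\Sigma_k
+\Delta m_0/\varepsilon\,.$$
Thus $\Sigma_k\le2|\mu|(F_0)+4\Delta m_0/\varepsilon$ for every $k$.
\end{proof}

\subsection{Ergodicity of diffusion processes}\label{diffusions}
From now on the hypotheses of Theorem \ref{main} are in force, and
$r=\varphi\circ\Phi^{-1}$. The first lemma provides \eqref{drift}.

\begin{lemma}\label{lyap}
There are continuous functions $0\le F_0\le F_1\le\cdots$ and $g\ge0$ on $\R^d$,
with $g(x)\to\infty$ as $|x|\to\infty$, such that
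$$P_1F_{n+1}+r(n)\int_0^1P_sg\,\D s\,\le\,F_n+r(n)\,,\qquad n\ge0\,.$$
\end{lemma}

\begin{proof}
For $u\ge r_0$ put
$$\ell(u):=\left(\frac1\Lambda\int_u^\infty
\varphi(S(s))\frac{\E^{I(s)}}{\gamma(s)}\,\D s\right)^{1/2}.$$
Then $0<\ell\le1$, $\ell(u)\to0$ as $u\to\infty$, and $\ell$ is locally
absolutely continuous with $\ell'=-\varphi(S)\E^I/(2\Lambda\gamma\ell)$ a.e. Fix
a smooth non-decreasing $\chi$ that equals $0$ on $[0,r_0+1]$ and $1$ on
$[r_0+2,\infty)$. For $u=|x-x_0|\ge r_0$ define
$$\V(x):=v(u):=1+\int_{r_0}^u\E^{-I(s)}\chi(s)\ell(s)\,\D s\,,\qquad
g_0(x):=\frac{\chi(u)}{4\Lambda\ell(u)}\,,$$
and let $\V=v=1$ and $g_0=0$ for $u<r_0$. Then $v\le S$ on $[r_0,\infty)$, and
$g_0$ is continuous and tends to infinity.

The function $v'\ge0$ is locally absolutely continuous and vanishes near $0$. By
\textbf{(F1)}, applied to $Y_t=|X_t-x_0|^2$, the process $\V(X_t)$ is a
continuous semimartingale with drift $\mathcal L\V(X_t)\,\D t$, where
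$$2\mathcal L\V(x):=C(x)v''(u)+\bigl(2A(x)-C(x)+2B(x)\bigr)\frac{v'(u)}{u}\,.$$
This is zero for $u<r_0+1$. For almost every $u\ge r_0+1$, the definitions of
$\iota$ and $\gamma$ give, on the sphere $|x-x_0|=u$,
$$2\mathcal L\V\,\le\,C\,(v''+I'v')\,=\,C\E^{-I}(\chi\ell)'
\,\le\,C\E^{-I}\chi'-\frac{\chi\,\varphi(S)}{2\Lambda\ell}\,.$$
The term $C\E^{-I}\chi'$ is bounded by \textbf{(C1)}, and
$\varphi(S)\ge\varphi(\V)\ge\varphi(1)>0$. So, for some $\beta_0>0$,
\begin{equation}\label{gen}
\mathcal L\V\,\le\,(\beta_0-g_0)\,\varphi(\V)\,.
\end{equation}
By \textbf{(F1)}, the process spends zero time on the union of the exceptional
spheres, because $\D\langle Y\rangle_t=4Y_tC(X_t)\,\D t$ and $C>0$ there.

Next let $H(t,z):=\Phi^{-1}(t+\Phi(z))$ for $t\ge0$ and $z\ge1$. This is a
positive $C^2$ function, and
$$\partial_tH=r(t+\Phi(z))\,,\qquad
\partial_zH=\frac{r(t+\Phi(z))}{\varphi(z)}=\frac{r(t+\Phi(z))}{r(\Phi(z))}\,.$$
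The last ratio is non-increasing in $z$, since $\ln r$ is concave. Thus
$\partial_z^2H\le0$. By It\^o's formula and \eqref{gen}, the drift of
$H(n+s,\V(X_s))$, $0\le s\le1$, is at most the value at $X_s$ of
$$r\bigl(n+s+\Phi(\V)\bigr)\,(1+\beta_0-g_0)\,.$$
By \eqref{rate}, the first factor is at least $r(n)$ everywhere. On the compact
set $\{g_0\le1+\beta_0\}$ it is at most $Mr(n)$, with $M\ge1$ independent of $n$
and $s$. Hence the drift is at most $r(n)(\beta-g_0(X_s))$, where
$\beta:=M(1+\beta_0)$. Localization and Fatou's lemma give
$$\mathbb E\bigl[H(n+1,\V(X^x_1))\bigr]+r(n)\int_0^1P_sg_0(x)\,\D s
\,\le\,H(n,\V(x))+\beta r(n)\,.$$
Take $F_n:=H(n,\V)/\beta$ and $g:=g_0/\beta$.
\end{proof}

The second lemma will provide \eqref{minor}. It is the only place where open-set
irreducibility and aperiodicity are used.

\begin{lemma}\label{small}
For every compact $K\subset\R^d$ there are $N\in\N$, $\varepsilon>0$ and a
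probability measure $\nu$ such that $p(t,x,\cdot)\ge\varepsilon\nu$ for all
$x\in K$ and $t\in[N-1,N]$.
\end{lemma}

\begin{proof}
Let $\psi$, $h$ and $\lambda$ be as in the definitions (i) and (ii). Passing to
an equivalent measure, we may assume that $\lambda$ is a probability measure.
Integrating (ii) against $p(h,x,\cdot)$ shows that
\begin{equation}\label{skel}
\sum_{n\ge1}p(nh,x,E)>0\qquad\text{for all }x\text{, whenever }\lambda(E)>0\,.
\end{equation}

\emph{Step 1: minorization on some set.} Let $q_n(x,y)$, $n\ge1$, be the minimum
of $1$ and the density that \textbf{(F2)} assigns to $p(nh,x,\D y)$. For each $x$
we have $\sum_nq_n(x,\cdot)>0$ $\lambda$-a.e. Otherwise the zero set of this sum,
less a $\lambda$-null set carrying the singular parts, would violate
\eqref{skel}. By Tonelli's theorem there are therefore $i,j\ge1$ and $\delta>0$
such that
$$Q(x,y):=\int q_i(x,z)\,q_j(z,y)\,\lambda(\D z)\,\ge\,3\delta$$
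on a set of positive $\lambda\otimes\lambda$-measure. As $L^1(\lambda)$ is
separable, $\R^d$ splits into countably many Borel cells on each of which both
$x\mapsto q_i(x,\cdot)$ and $y\mapsto q_j(\cdot,y)$ oscillate by at most $\delta$
in $L^1(\lambda)$. On a product of two cells, $Q$ then oscillates by at most
$2\delta$. So $Q\ge\delta$ on $D\times D'$ for some cells $D,D'$ of positive
$\lambda$-measure. With $\nu:=\lambda(\,\cdot\mid D')$, this gives
\begin{equation}\label{cset}
p((i+j)h,x,\cdot)\,\ge\,\delta\lambda(D')\,\nu\,,\qquad x\in D\,.
\end{equation}
Shrinking $D$, we may assume that it is compact, still with $\lambda(D)>0$.

\emph{Step 2: spreading in space.} By the $C_b$-Feller property and \eqref{skel},
the sets $\{x:p(nh,x,D)\ge1/k\}$, $n,k\in\N$, are closed and cover $\R^d$. By
Baire's theorem, one of them contains a non-empty open subset $O$ of the support
of $\psi$. Since $\psi(O)>0$, each $x$ has a time $t$ with $p(t,x,O)>0$. By lower
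semicontinuity, $p(t,\cdot,O)$ is then bounded away from $0$ near $x$. Cover $K$
by finitely many such neighborhoods, pass through $O$ and $D$, and apply
\eqref{cset}. We obtain $a_1,T>0$ such that each $x\in K$ has a time
$t_x\in[0,T]$ with $p(t_x,x,\cdot)\ge a_1\nu$.

\emph{Step 3: spreading in time.} By path continuity and \eqref{skel}, the sets
$\{t\ge0:\nu P_{t+nh}(D)\ge1/k\}$, $n,k\in\N$, are closed and cover $[0,\infty)$.
Baire's theorem and \eqref{cset} give $a_2>0$ and a non-empty open interval
$J\subset(0,\infty)$ with $\nu P_t\ge a_2\nu$ for $t\in J$. Iterating, we get
$\nu P_t\ge a_2^k\nu$ for $t\in kJ$. For large $k$, the interval $kJ$ contains
$[N-1-T,N]$ for some $N\in\N$. Then, for $x\in K$ and $t\in[N-1,N]$,
\[p(t,x,\cdot)\,\ge\,a_1\,\nu P_{t-t_x}\,\ge\,a_1a_2^k\,\nu\,.\qedhere\]
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $F_n$ and $g$ from Lemma \ref{lyap}. Then $G:=\int_0^1P_sg\,\D s$ is finite,
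and \eqref{drift} holds for $P=P_1$. Apply Lemma \ref{small} to the compact set
$K:=\{g\le4\}$. Since $\mathbf 1_K\ge1-g/4$,
$$p(N,x,\cdot)\,\ge\,\int_0^1\!\int_Kp(s,x,\D y)\,p(N-s,y,\cdot)\,\D s
\,\ge\,\varepsilon\bigl(1-G(x)/4\bigr)\nu\,.$$
This is \eqref{minor}, so Proposition \ref{sum} applies.

We may use it with $\mu=\delta_x-\delta_xP_1$, because
$P_1F_0\le P_1F_1\le F_0+r(0)$. Since $r$ is positive and non-decreasing, it
follows that $\delta_xP_n$ is a Cauchy sequence in total variation. Its limit is
a probability measure $\pi$ with $\pi P_1=\pi$, and
\begin{equation}\label{tail}
r(n)\|\delta_xP_n-\pi\|\,\le\,\sum_{k\ge n}r(k)\|\delta_xP_k-\delta_xP_{k+1}\|
\,\longrightarrow\,0\,,\qquad n\to\infty\,.
\end{equation}
The proposition with $\mu=\delta_x-\delta_y$ shows that $\pi$ does not depend on
$x$.

By bounded convergence, $\eta P_n(E)\to\pi(E)$ for every probability measure
$\eta$ and every Borel set $E$. So $\pi$ is the only probability measure fixed by
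$P_1$. As $\pi P_t$ is also fixed by $P_1$, we have $\pi P_t=\pi$ for all
$t\ge0$. Thus $\pi$ is the unique invariant probability measure of $\process{X}$.
Finally, for $n\le t\le n+1$, \eqref{rate} gives
$$r(t)\|\delta_xP_t-\pi\|\,=\,r(t)\|(\delta_xP_n-\pi)P_{t-n}\|
\,\le\,\E^\kappa r(n)\|\delta_xP_n-\pi\|\,,$$
which tends to $0$ by \eqref{tail}.
\end{proof}

We close with two comments on the proof.

\begin{remark}
\begin{itemize}
\item[(a)] With $\ell^2$ in place of $\ell$ and without the cut-off, $v$ is the
radial Lyapunov function of \cite{LS}. For that choice the computation gives
\eqref{gen} with a bounded $g_0$. The square root makes $g_0$ tend to infinity,
and hence makes $K$ compact, whether or not $\V$ and $\varphi$ are bounded.
\item[(b)] The dependence on the starting point comes at no extra cost. Since
$F_0=\V/\beta$, the last line of the proof of Proposition \ref{sum} and
\eqref{tail} show that $r(t)\|\delta_xP_t-\pi\|_{\rm TV}/\V(x)$ is bounded
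uniformly in $t\ge0$ and $x\in\R^d$.
\end{itemize}
\end{remark}

\end{document}
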